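# Counting windows: a short proof of the information-friction bounds on the energy of communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Why must a reliable decoder move its bits over long distances? Grover showed that decoding $k$ bits with block-error probability $P_e$ across a binary symmetric channel of crossover probability $p$ requires $\Omega\big(k\sqrt{\log\frac1{P_e}/\log\frac1{2p}}\big)$ bit-meters. We derive his theorem, with a larger constant and a weaker hypothesis, from two counts. Every small square "window" of the circuit receives at least as many bits as it outputs, and a bit moving one lattice step enters exactly $q$ windows of side $q$. Summing over all windows completes the proof. The same sum gives the companion bounds on encoding, total energy and blocklength. It also extends the decoding bound to messages of input-dependent length, a case that Grover left open.

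## I. Introduction

In the information-friction model of Grover [1], a circuit pays for each bit it communicates in proportion to the distance that bit travels. The main theorem of [1] bounds this cost, measured in bit-meters, for a decoder of $k$ bits with fixed message lengths and node spacing $\lambda$:

$$
\mathrm{bm}\ \ge\ \frac{k\lambda\sqrt L}{48\sqrt2}\qquad\text{whenever}\qquad L:=\frac{\log\frac1{10P_e}}{\log\frac1{2p}}>50. \tag{1}
$$

A second theorem gives the same bound on average for encoders, even if their message lengths depend on the input. As a consequence, the total energy per bit diverges as $P_e\to0$.

How have such bounds been proved? Following work in the VLSI model [2], [3], one cuts the circuit into small pieces and shows that each piece must communicate. To convert bits into bit-meters, [1] uses a "stencil" of inner squares nested in outer squares. The stencil is positioned so that many outputs fall in the inner squares, and concentric cuts track the information crossing the gaps. Blake and Kschischang simplified the information-theoretic step, replacing Fano's inequality with a pigeonhole bound [4], [5]. Their three-dimensional version of (1) retains the stencil as a grid of nested cubes [5]. The compressive-sensing bounds of Li, Bakshi and Grover [6] also use a stencil.

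Is the stencil needed? We show that it is not. We count the bits entering *every* translate of one square. A link is then counted a number of times at most proportional to its length, so bit-meters appear directly in the sum. The proof of (1) consists of Lemmas 1 and 2, each a few lines long, and one chain of inequalities. It gives 24 times the bound in (1) and needs only $L\ge1$. A reader interested only in that theorem can stop after Section III-A.

The ingredients have precedents. Lemma 2 is the erasure-and-pigeonhole argument of [3]–[5], written as a sum over channel outputs. Lemma 1 is a discrete form of the familiar fact that a randomly shifted grid seldom cuts a short segment; see [7] for its use in approximation algorithms and [8] for related averaging in quantum coding. The side length of order $\sqrt L$ comes from [1], which also averages over positions, in order to count covered nodes. Our simplification comes from applying the averaging to the links as well.

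## II. System model and notation

We use the models of [1].

### A. Channel model

A uniformly distributed message $b\in\{0,1\}^k$ is encoded as $X\in\{0,1\}^n$, at rate $R=k/n$. The decoder observes $Y=X\oplus Z$, where the noise bits $Z_i$ are i.i.d. Bernoulli$(p)$, independent of $b$, and $0<p<\frac12$. It produces $\hat b$, and $P_e=\Pr(\hat b\ne b)$.

We use two immediate facts. First, given $b$ and the noise on all other symbols, each of the $2^m$ values of $m$ specified channel outputs has probability between $p^m$ and $(1-p)^m$. Second, the definition of $L$ says that $(2p)^L=10P_e$, so

$$
P_e\le\tfrac1{10}(2p)^m\qquad\text{for all } m\le L. \tag{2}
$$

The physical origin of the channel matters only in Section III-C. It results from hard decisions on a Gaussian channel used $W$ times per second, with transmit power $P_T$, path loss $\zeta$ and noise variance $\sigma_z^2$. Thus $p=\mathbb Q\big(\sqrt{\zeta P_T/\sigma_z^2}\big)$, where $\mathbb Q$ is the standard Gaussian tail.

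### B. Implementation, computation, and energy models

**Definition 1 (Circuit).** A circuit is a finite set of nodes at distinct points of $\lambda\mathbb Z^2$. Each input bit starts at its own input node, and each output bit ends at its own output node. Nodes send one another nonempty binary strings, using links in a predetermined order. Each message or output is a function of the node's input, if any, and of the messages it has received. The computation is *fixed-message-length* if all lengths are predetermined, and *flexible-message-length* if they may depend on the input.

By induction along the order of messages, everything that a set of nodes sends or outputs is determined by its own inputs and the list of messages entering it.

**Definition 2 (Bit-meters and energy).** A bit sent from $u$ to $v$ costs the Euclidean distance $\|u-v\|$. The total cost is $\mathrm{bm}$, and its expectation is $\overline{\mathrm{bm}}$. The energy consumed is $\mu\cdot\mathrm{bm}$, where $\mu>0$ is the coefficient of information-friction.

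The *bit-nodes* are the $k$ input nodes of an encoder, or the $k$ output nodes of a decoder. For a set $S$ of lattice points, we write:

- $k_S$ for the number of bit-nodes in $S$, and $b_S$ for the corresponding bits of $b$;
- $m_S$ for the number of channel symbols held in $S$ (encoder outputs or decoder inputs), and $Y_S$ for the corresponding bits of $Y$;
- $\mathrm{In}(S)$ for the number of bits sent from nodes outside $S$ to nodes in $S$, and $\mathrm{Out}(S)$ for the number sent the other way.

Both $k_S$ and $m_S$ are at most $|S|$.

## III. Lower bounds on bit-meters and energy of encoding and decoding

**Definition 3 (Window).** For a positive integer $q$, a $q$-window is any $q\times q$ square of consecutive points of $\lambda\mathbb Z^2$.

**Lemma 1.** *In any execution of any circuit, the sums over all $q$-windows $S$ satisfy*

$$
\sum_S k_S=q^2k,\qquad \sum_S\mathrm{In}(S)\le\frac{\sqrt2\,q}{\lambda}\,\mathrm{bm}.
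$$

*The inequality also holds with $\mathrm{Out}$ in place of $\mathrm{In}$.*

*Proof.* Each bit-node lies in $q^2$ windows. A step between adjacent lattice points enters exactly $q$ windows. Any two nodes $u,v$ are joined by a lattice path of at most $\sqrt2\|u-v\|/\lambda$ steps, and every window containing $v$ but not $u$ is entered at one of these steps. A bit sent from $u$ to $v$ is therefore counted at most $\sqrt2\,q\|u-v\|/\lambda$ times. Sum over the bits. For $\mathrm{Out}$, exchange $u$ and $v$. ∎

### A. Decoding lower bounds: fixed-length messages

**Lemma 2.** *In a fixed-message-length decoder, $\mathrm{In}(S)\ge k_S$ whenever $|S|\le L$.*

*Proof.* Suppose $\mathrm{In}(S)<k_S$. Let $\Lambda_S(y)$ be the set of outputs that $S$ can produce when its own inputs are $y$. Given $y$, the entering bits determine the output, so $|\Lambda_S(y)|\le2^{\mathrm{In}(S)}\le 2^{k_S-1}$. Hence $\Pr(b_S\notin\Lambda_S(y))\ge\frac12$ for each fixed $y$. Whatever $b$ is, $Y_S=y$ has probability at least $p^{m_S}$. Therefore

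$$
P_e\ \ge\ \sum_{y\in\{0,1\}^{m_S}}\Pr\big(b_S\notin\Lambda_S(y),\ Y_S=y\big)\ \ge\ \tfrac12(2p)^{m_S},
$$

contradicting (2). ∎

**Theorem 1.** *For any code and any fixed-message-length decoder circuit with $L\ge1$,*

$$
\mathrm{bm}\ \ge\ \frac{k\lambda\lfloor\sqrt L\rfloor}{\sqrt2}\ \ge\ \frac{k\lambda\sqrt L}{2\sqrt2}.
$$

*Remark:* This implies (1), which is Theorem 1 of [1].

*Proof.* Take $q=\lfloor\sqrt L\rfloor\ge\sqrt L/2$. Every $q$-window has at most $L$ points, so Lemmas 1 and 2 give

$$
q^2k=\sum_Sk_S\ \le\ \sum_S\mathrm{In}(S)\ \le\ \frac{\sqrt2\,q}{\lambda}\,\mathrm{bm}.\qquad ∎
$$

### B. Encoding lower bounds: fixed and flexible-length messages

When lengths are flexible, the places where messages end can carry information. The next lemma accounts for this without assuming that messages are prefix-free. For a list $T$ of nonempty binary strings, let $|T|$ denote their total length.

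**Lemma 3.** *Let $u$ be uniform on $\{0,1\}^r$, let $w$ be independent of $u$, and let $T$ be any random finite list of nonempty binary strings. If $\Pr(g(w,T)\ne u)\le\frac1{10}$ for some function $g$, then $\mathbb E|T|\ge r/5$.*

*Proof.* Assume $r\ge1$, and call a list $t$ *short* if $|t|<r/2$. Follow each bit of a short list with a flag that is 1 exactly when the bit ends a string, and pad with zeros to length $r-1$. This encoding is injective, so there are at most $2^{r-1}$ short lists. For each $w$, at most half the values of $u$ thus have the form $g(w,t)$ with $t$ short. It follows that $\Pr(T\text{ is short})\le\frac12+\frac1{10}$, and so $\mathbb E|T|\ge\frac25\cdot\frac r2$. ∎

**Theorem 2.** *For any fixed or flexible-message-length encoder circuit, used with any decoder such that $L\ge1$,*

$$
\overline{\mathrm{bm}}\ \ge\ \frac{k\lambda\sqrt L}{10\sqrt2}.
$$

*Remark:* This implies Theorem 2 of [1], which has the constant and hypothesis of (1).

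*Proof.* Take $q=\lfloor\sqrt L\rfloor$ and fix a $q$-window $S$. Let $T$ be the list of messages leaving $S$. Let $w$ consist of the bits of $b$ held outside $S$ and the noise on the codeword symbols held outside $S$. Then $w$ is independent of $b_S$.

The pair $(w,T)$ determines all channel outputs other than $Y_S$, so the decoder's estimate of $b_S$ has the form $f(Y_S,w,T)$. The list $T$ is a function of $b$, and given $(b,w)$ each value of $Y_S$ has probability at least $p^{m_S}$. Hence

$$
P_e\ \ge\ p^{m_S}\sum_{y\in\{0,1\}^{m_S}}\Pr\big(f(y,w,T)\ne b_S\big).
$$

By (2), some term of this sum is at most $\frac1{10}$. Lemma 3 gives $\mathbb E\,\mathrm{Out}(S)\ge k_S/5$. Summing over windows with Lemma 1 yields $q^2k/5\le\sqrt2\,q\,\overline{\mathrm{bm}}/\lambda$, and $q\ge\sqrt L/2$. ∎

### C. Lower bounds on total energy consumption

**Corollary 1** (Corollary 1 of [1]). *Fix $R,W,\zeta,\sigma_z^2,\lambda,\mu$. With fixed-message-length circuits, the sum of the transmit, encoding and decoding energies satisfies, as $P_e\to0$,*

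$$
\frac{E_{\rm total}}k=\Omega\left(\sqrt[3]{\log\frac1{P_e}}\right).
$$

*Proof.* Put $x=\sqrt{\zeta P_T/\sigma_z^2}$ and $\ell=\ln\frac1{10P_e}$, and assume $\ell\ge1$. Integrating the Gaussian density over $[x,x+1]$ gives $p\ge e^{-x^2-1}/\sqrt{2\pi}$, so $\ln\frac1{2p}\le x^2+2$.

If $x^2+2\ge\ell^{1/3}$, the transmit energy per bit is

$$
\frac{P_T}{RW}\ \ge\ \frac{\sigma_z^2}{\zeta RW}\,(\ell^{1/3}-2).
$$

Otherwise $L\ge\ell^{2/3}\ge1$, and by Theorem 1 the decoding energy per bit is at least $\mu\lambda\ell^{1/3}/(2\sqrt2)$. ∎

### D. What happens as the blocklength grows?

Rates near capacity require long codes, and long codes are costly even at a constant error probability.

**Theorem 3.** *Let $N=\log n/\log\frac1{2p}$. Any fixed-message-length decoder circuit with $P_e<1$ satisfies*

$$
\mathrm{bm}\ \ge\ \frac{k\lambda\sqrt N}{8\sqrt2},
$$

*provided that $N\ge4$ and*

$$
k\ \ge\ Nn^{1/4}\ln\frac1{1-P_e}. \tag{3}
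$$

*Remark:* Theorem 3 of [1] states the bound $k\lambda\sqrt N/192$ for $N>100$, with no explicit condition on $P_e$. Some condition is necessary, since a decoder with constant output uses no bit-meters. The proof in [1] treats $n\to\infty$ at fixed $R$ and $p$, with $P_e$ bounded away from 1. In that regime, (3) holds for all large $n$.

*Proof.* See Appendix A. ∎

### E. Can flexible-length messages help the decoder?

Lemma 2 relies on fixed lengths. A flexible decoder could request long messages only on the rare occasions when its local observations are poor. A footnote to the proof of Theorem 2 in [1] asks whether such a decoder can beat (1). It cannot.

**Theorem 4.** *For any code and any flexible-message-length decoder circuit with $L\ge2$,*

$$
\overline{\mathrm{bm}}\ \ge\ \frac{k\lambda\sqrt L}{40}.
$$

*Proof.* See Appendix B. ∎

## IV. Scope and limitations of the window count

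### A. What the count replaces

The proof of (1) in [1] uses six lemmas. Four are geometric: they apportion bit-meters among subcircuits, position the stencil, follow information across concentric cuts, and bound the number of nodes in a square. Lemma 1 replaces all four. The other two treat Fano's inequality and an auxiliary erasure channel. Lemma 2 replaces those, with the removal of Fano's inequality due to [4], [5].

The count works unchanged in $\lambda\mathbb Z^d$. A point lies in $q^d$ cubes of side $q$, a step enters $q^{d-1}$ of them, and a link from $u$ to $v$ needs at most $\sqrt d\,\|u-v\|/\lambda$ steps. Theorem 1 becomes $\mathrm{bm}\ge k\lambda\lfloor L^{1/d}\rfloor/\sqrt d$. For $d=3$, this is the scaling found in [5].

### B. Limitations

The proofs rely on the modeling assumptions of [1]. Each input enters at one node, the channel has no feedback, and silence cannot carry information. We make no claim about circuits that signal through timing, and we have not tried to optimize the constants.

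## V. Discussions and conclusions

Reliability forces every set of at most $L$ nodes to communicate in proportion to the number of information bits it holds. Summing this requirement over squares of side about $\sqrt L$ shows that the cost per information bit is at least of order $\lambda\sqrt L$.

How tight are these bounds? In the related VLSI model, Blake [9] recently constructed decoders, for suitable binary symmetric channels, that meet the analogous lower bounds up to factors polylogarithmic in $n$. We do not address here whether Theorems 1, 2 and 4 can be met within constant factors.

## Appendix A: Growth of decoding energy with blocklength

We prove Theorem 3. The idea of multiplying success probabilities over disjoint subcircuits is from [4], and is also used in [1].

Take $q=\lfloor\sqrt N/2\rfloor\ge\sqrt N/4$ and $\delta=\frac12n^{-1/4}$. Since $q^2\le N/4$, we have $\frac12(2p)^{q^2}\ge\delta$. Call a $q$-window $S$ *starved* if $\mathrm{In}(S)<k_S$. For such a window, define $\Lambda_S$ as in Lemma 2 and put

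$$
h_S(b_S)=p^{m_S}\,\big|\{y:\ b_S\notin\Lambda_S(y)\}\big|.
$$

Each $\Lambda_S(y)$ contains at most half the values of $b_S$, so $\mathbb E\,h_S\ge\frac12(2p)^{m_S}\ge\delta$.

Correct decoding requires $b_S\in\Lambda_S(Y_S)$. Given $b$, this event has probability at most $1-h_S(b_S)$. For $D$ disjoint starved windows, the vectors $Y_S$ are independent given $b$, and the vectors $b_S$ are independent. Thus

$$
1-P_e\ \le\ \mathbb E\prod_S\big(1-h_S(b_S)\big)=\prod_S\big(1-\mathbb E\,h_S\big)\ \le\ e^{-D\delta}.
$$

By (3), the number of bit-nodes in these windows is at most

$$
q^2D\ \le\ \frac N4\cdot2n^{1/4}\ln\frac1{1-P_e}\ \le\ \frac k2.
$$

The $q$-windows split into $q^2$ tilings of the lattice, according to the position of their lower left corner modulo $q\lambda$. In each tiling, the windows that are not starved hold at least $k/2$ bit-nodes, so they receive at least $k/2$ bits. Lemma 1 gives $q^2k/2\le\sqrt2\,q\,\mathrm{bm}/\lambda$, and the theorem follows from $q\ge\sqrt N/4$. ∎

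## Appendix B: Decoding with flexible-length messages

We prove Theorem 4 by showing that the messages crossing the boundary of a window suffice to estimate its information bits.

Take $q=\lfloor\sqrt{L/2}\rfloor\ge\sqrt L/(2\sqrt2)$. Fix a $q$-window $S$ and put $m=m_S$, so that $2m\le L$. Let $Y'$ denote the channel outputs held outside $S$, and let $T$ list, in order, all messages entering or leaving $S$.

Fix a possible value $t$ of $T$. Let $A_t$ be the set of inputs $y$ on which $S$, when fed the entering messages of $t$, sends the leaving messages of $t$. Define $B_t$ likewise for the complement of $S$. By induction along the order of messages, $T=t$ exactly when $Y_S\in A_t$ and $Y'\in B_t$. This is the rectangle property of communication protocols [10].

For $y\in A_t$, let $f(y,t)$ be the resulting output of $S$, and put

$$
e_t(y)=\Pr\big(Y'\in B_t,\ f(y,t)\ne b_S\big).
$$

Choose $y_t\in A_t$ minimizing $e_t$, and set $g(t)=f(y_t,t)$. Given $(b,Y')$, each value of $Y_S$ has probability between $p^m$ and $(1-p)^m$. Therefore

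$$
\begin{aligned}
\Pr\big(T=t,\ g(t)\ne b_S\big)&\le(1-p)^m\,|A_t|\,e_t(y_t)\\
&\le(1-p)^m\sum_{y\in A_t}e_t(y)\\
&\le\Big(\frac{1-p}p\Big)^m\Pr\big(T=t,\ \hat b_S\ne b_S\big).
\end{aligned}
$$

Since $4p(1-p)\le1$, we have $(1-p)/p\le(2p)^{-2}$. Summing over $t$ and using (2),

$$
\Pr\big(g(T)\ne b_S\big)\ \le\ (2p)^{-2m}P_e\ \le\ \tfrac1{10}.
$$

Lemma 3, with $w$ constant, gives $\mathbb E[\mathrm{In}(S)+\mathrm{Out}(S)]\ge k_S/5$. By Lemma 1, $q^2k/5\le2\sqrt2\,q\,\overline{\mathrm{bm}}/\lambda$. Hence $\overline{\mathrm{bm}}\ge k\lambda q/(10\sqrt2)\ge k\lambda\sqrt L/40$. ∎
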